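\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\pt}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ii}{\mathbf i}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}

\title{Stabilizers and birational charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group. We show that a point of a double Bruhat cell of $G$, or more generally of a double Bott--Samelson cell, lies in a cluster chart exactly when its stabilizer in the torus is as small as possible. This proves a conjecture of Castronovo, Gorsky, Simental and Speyer for these varieties and for all Grassmannians. We also determine the union of the charts in the cluster variety of any acyclic quiver, and deduce that the conjecture fails for a braid variety of $\SL_6$.
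\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $G$ is a simply connected semisimple group over $\CC$ with a fixed pinning $(T,B^+,B^-,x_i,y_i;\,i\in I)$. We write $U^\pm$ for the unipotent radical of $B^\pm$, $W$ for the Weyl group, $\Phi\supset\Phi^+$ for the roots and the positive roots, and $\alpha_i$ for the simple roots. For $w\in W$ we put $U^+(w)=U^+\cap B^-\dot wB^-$.

Total positivity supplies $U^+$, $G/U^-$ and $G$ with birational charts \cite{L94}, \cite{L19}. Fomin and Lusztig \cite{FL21} proved that a few of these charts suffice to recognize the regular functions, the reason being that the points they miss have codimension at least two. These charts are part of the cluster atlas \cite{BFZ05}, which is usually infinite. In this paper we determine exactly which points that atlas reaches. There is an evident obstruction: all points of a chart have the same stabilizer in the torus. We prove (Theorems 0.3 and 4.3) that there is no other. For instance, a matrix in the open double Bruhat cell of $\SL_n$ lies in a cluster chart if and only if the bipartite graph of its nonzero entries is connected. A point of the open positroid cell of a Grassmannian lies in a cluster chart if and only if its matroid is connected.

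Castronovo, Gorsky, Simental and Speyer \cite{CGSS24}, following a conversation between Shende and Speyer, conjectured that stabilizers are the only obstruction in any locally acyclic cluster variety. They proved this in skew-symmetric finite cluster type, and for the Grassmannians of $2$-planes and $3$-planes. Neville and Simental \cite{NS} proved it for trees and found acyclic counterexamples. Related results for surfaces are in \cite{BM24}. For double Bruhat cells, the points missed by the charts have recently been studied in \cite{Q26} and \cite{RW26}, with emphasis on the charts of reduced words. Theorem 4.3 proves the conjecture for all double Bott--Samelson cells in all finite Cartan types. Theorem 5.2 gives the correct answer for every acyclic quiver. Theorem 6.2 shows that the conjecture does not extend to all braid varieties, even in type $A$. We do not treat the remaining positroid cells, nor local systems on surfaces other than polygons.

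The proof of Theorem 0.3 uses no cluster theory. The operations that produce our charts come from \cite{SW21} and \cite{CGGLSS25}, and they were used in \cite{CGSS24} for braids on three strands. What is new is the proof that one of them always applies. Sections 4--6 rely on published descriptions of cluster structures, which are recalled where they are needed.

\pt{Definition 0.1}
Let $\varphi_i:\SL_2\to G$ be the homomorphism attached to $i\in I$ by the pinning, and put
$$
M_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}\qquad(z\in\CC).
$$
For a word $\ii=(i_1,\dots,i_\ell)\in I^\ell$ and $z\in\CC^\ell$, let $M(z)=M_{i_1}(z_1)\cdots M_{i_\ell}(z_\ell)$. With $G^\circ=U^-TU^+$, we set
$$
X(\ii)=\{z\in\CC^\ell\mid M(z)\in G^\circ\}.
$$
This is the (half-decorated) double Bott--Samelson cell of $\ii$. When $\ii$ is a reduced word for $w$, it is isomorphic to $U^+(w)$; see 1.5.

The torus $T$ acts on $X(\ii)$, scaling $z_k$ by the root $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Let $J\subset I$ be the set of letters of $\ii$. We call $z\in X(\ii)$ \emph{free} if the roots $\gamma_k$ with $z_k\ne0$ generate the lattice $\Lambda_J=\sum_{j\in J}\ZZ\alpha_j$. Equivalently, the stabilizer of $z$ is $T_J=\bigcap_{j\in J}\ker\alpha_j$.

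\begin{stmt}{Proposition 0.2}
Let $\ell\ge1$ and $i=i_1$.

{\rm(a)} The map $z\mapsto(z_1,\dots,z_{\ell-1})$ is a trivial $\CC^*$-bundle from an open subset of $X(\ii)$ onto $X(i_1,\dots,i_{\ell-1})$.

{\rm(b)} If $z_1\neq0$, there is a unique $z^\flat\in\CC^{\ell-1}$ such that
$$
M(z^\flat_1,\dots,z^\flat_{k-1})B^+=x_i(-1/z_1)M(z_2,\dots,z_k)B^+\qquad(2\le k\le\ell).
$$
The map $z\mapsto z^\flat$ is a trivial $\CC^*$-bundle from $\{z\in X(\ii)\mid z_1\ne0\}$ onto $X(i_2,\dots,i_\ell)$.

{\rm(c)} For $z\in X(\ii)$ there is a unique $z_{\ell+1}\in\CC$ such that $M(z)M_i(z_{\ell+1})\notin G^\circ$. The map $\rho:z\mapsto(z_2,\dots,z_{\ell+1})$ is an isomorphism from $X(\ii)$ onto $X(i_2,\dots,i_\ell,i_1)$.
\end{stmt}

These facts are known; a proof is included in 1.3. We refer to the maps in (a) and (b) as \emph{deletions} and to $\rho$ as \emph{rotation}. A \emph{chart} is an open set obtained from the point $X(\varnothing)$ by taking inverse images under deletions and rotations, any number of times and in any order. Every chart in $X(\ii)$ is isomorphic to $(\CC^*)^\ell$.

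\begin{stmt}{Theorem 0.3}
A point of $X(\ii)$ lies in a chart if and only if it is free.
\end{stmt}

Section 3 contains the proof. As $X(\ii)$ is noetherian, finitely many charts already cover the free points.

\pt{Example 0.4}
Let $G=\SL_4$. The cell $U^+(w_0)$ consists of the unitriangular matrices $u=(u_{jk})$ whose three minors in the upper right corner are nonzero. Such a matrix is free when the graph on $\{1,2,3,4\}$ with edges $\{j,k\}$, $u_{jk}\ne0$, is connected. Thus
$$
u=\begin{bmatrix}1&1&1&1\\0&1&1&0\\0&0&1&1\\0&0&0&1\end{bmatrix},
$$
whose corner minors are $1,-1,1$, is free.

However, $u$ is not of the form $x_{i_1}(a_1)\cdots x_{i_6}(a_6)$ with $(i_1,\dots,i_6)$ reduced and all $a_k\neq0$. If it were, the corner minor of size $i_1$ of $x_{i_1}(-a_1)u$ would vanish. That minor differs from the corner minor of $u$ by $a_1$ times
$$
u_{24},\qquad u_{13}u_{34}-u_{14},\qquad u_{12}u_{23}-u_{13}
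$$
for $i_1=1,2,3$ respectively, and these three numbers are zero. So the charts of reduced words are not enough. The matrix $u$ lies in the cluster chart whose coordinates are $u_{12}$, $u_{34}$, $u_{12}u_{24}-u_{14}$ and the corner minors.

\section{Preliminaries on words and flags}

\pt{1.1}
Let $\chi_i:U^\pm\to\CC$ be the homomorphisms with $\chi_i(x_j(a))=\chi_i(y_j(a))=\delta_{ij}a$. Their kernels $N_i^\pm$ are normalized by $T$ and by $\varphi_i(\SL_2)$. Put $U_i^+=x_i(\CC)$ and $\dot s_i=M_i(0)$. Then $M_i(z)=x_i(z)\dot s_i$, and
\begin{equation}
M_i(z)=y_i(1/z)\,\check\alpha_i(z)\,x_i(-1/z)\qquad(z\neq0).\tag{1.1.1}
\end{equation}
We write $g=g_-g_0g_+$ for the decomposition of $g\in G^\circ=U^-TU^+$. The Lie algebras of $T,B^+,U^+$ are denoted by $\mathfrak t,\mathfrak b,\mathfrak u$. We fix a root vector $e_\beta$ for each $\beta\in\Phi$, and abbreviate $e_i=e_{\alpha_i}$.

\pt{1.2}
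The cosets $M_i(z)B^+$, $z\in\CC$, run once through $B^+\dot s_iB^+/B^+$. Hence
$$
z\mapsto\bigl(M(z_1,\dots,z_k)B^+\bigr)_{1\le k\le\ell}
$$
identifies $\CC^\ell$ with a $B^+$-stable subvariety of $(G/B^+)^\ell$. In this way $B^+$ acts on $\CC^\ell$. Write $z=(z_1,z')$ and $i=i_1$. Then $z^\flat=x_i(-1/z_1)\cdot z'$.

For $t\in T$ we have $tM_i(z_1)=M_i(\alpha_i(t)z_1)s_i(t)$, so that
\begin{equation}
t\cdot(z_1,z')=(\alpha_i(t)z_1,\ s_i(t)\cdot z').\tag{1.2.1}
\end{equation}
This is the action of Definition 0.1. Note that $s_i(t)=t$ when $\alpha_i(t)=1$.

\pt{1.3. Proof of Proposition 0.2}
For $g\in G^\circ$ and $j\in I$ we have $g_+M_j(a)\in M_j(a+\chi_j(g_+))N_j^+$. Therefore
\begin{equation}
gM_j(a)\in G^\circ\iff a+\chi_j(g_+)\ne0.\tag{1.3.1}
\end{equation}
This gives (a). Part (b) follows from 1.2, since $M(z)\in B^-M(z^\flat)B^+$ by (1.1.1).

For (c), let $g=M(z)$ and $c=\chi_i(g_-)$. By (1.3.1), $z_{\ell+1}=-\chi_i(g_+)$. Multiplying $g$ on the left by $M_i(z_1)^{-1}$, we obtain
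\begin{equation}
M(z_2,\dots,z_\ell)=n\,\varphi_i\begin{pmatrix}c&1\\cz_1-1&z_1\end{pmatrix}g_0g_+
\qquad\text{with }n\in N_i^-.\tag{1.3.2}
\end{equation}
As $g_+M_i(z_{\ell+1})\in\dot s_iN_i^+$, it follows that $M(\rho z)\in n\,y_i(z_1)x_i(-c)TN_i^+$. So $M(\rho z)\in G^\circ$, and $z_1=\chi_i(M(\rho z)_-)$.

Conversely, suppose that $g'=M(z_2,\dots,z_{\ell+1})$ lies in $G^\circ$, and put $z_1=\chi_i(g'_-)$. Since $M_i(z_1)y_i(z_1)=\dot s_i$, we get
$$
M_i(z_1)\,g'\,M_i(z_{\ell+1})^{-1}\in N_i^-\dot s_iB^+\dot s_i^{-1}x_i(-z_{\ell+1})= U^-TN_i^+x_i(-z_{\ell+1}).
$$
This provides the inverse of $\rho$. \qed

\begin{stmt}{Lemma 1.4}
Rotation takes free points to free points, and so does its inverse. Every chart is $T$-stable and consists of free points.
\end{stmt}

\begin{proof}
By (1.2.1) we have $\rho(t\cdot z)=s_i(t)\cdot\rho(z)$ and $(t\cdot z)^\flat=s_i(t)\cdot z^\flat$, where $i=i_1$. This gives the first assertion and the $T$-stability. It remains to see that $z$ is free when one of its deletions is.

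If $z_1\neq0$, the stabilizer of $z$ is the intersection of $\ker\alpha_i$ with the stabilizer of $z^\flat$. This settles the deletion 0.2(b). For 0.2(a) there is nothing to prove if $i_\ell$ occurs earlier in $\ii$. If it does not, then $z_\ell\neq0$ by (1.3.1), and $\gamma_\ell\in\alpha_{i_\ell}+\Lambda_{J-\{i_\ell\}}$. So $z$ is again free.
\end{proof}

\pt{1.5}
Suppose that $\ii$ is a reduced word for $w$. Then $z\mapsto M(z)_-$ is an isomorphism from $X(\ii)$ onto $U^-\cap B^+\dot wB^+$, under which $T$ acts by conjugation. The automorphism of $G$ that interchanges $x_i$ with $y_i$ carries this variety to $U^+(w)$. By (1.1.1), the chart obtained from the deletions 0.2(b) alone becomes
$$
\{x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)\mid a_k\in\CC^*\},
$$
the chart of \cite{L94}. An element of $U^+(w)$ is free when its centralizer in $T$ is $T_J$.

\section{An invariance property}

When neither deletion at the first letter is free, two different tori fix the rest of the configuration, and their commutator is a root subgroup. The following statement makes this precise.

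\begin{stmt}{Proposition 2.1}
Assume that every element of $I$ occurs in $\ii'=(i_2,\dots,i_\ell)$, and let $i=i_1$. Let $z=(z_1,z')$ be a free point of $X(\ii)$ with $z_1\neq0$. Suppose that neither $z^\flat$ nor $z'$ is a free point of $X(\ii')$. Then:

{\rm(a)} $z'\in X(\ii')$;

{\rm(b)} $z'$ is fixed by $U_i^+$;

{\rm(c)} $\Ad(M(z')^{-1})e_i$ lies in $\mathfrak u$ and has a nonzero component along $e_i$.
\end{stmt}

\begin{proof}
Here $T_I$ is the centre of $G$. Since $z$ is free, (1.2.1) shows that
\begin{equation}
\text{an element of $\ker\alpha_i$ that fixes $z'$ is central.}\tag{2.1.1}
\end{equation}
Choose a noncentral $t\in T$ that fixes $z^\flat$. Then
$$
h=x_i(1/z_1)\,t\,x_i(-1/z_1)=x_i\bigl((1-\alpha_i(t))/z_1\bigr)\,t
$$
fixes $z'$. By (2.1.1), $\alpha_i(t)\neq1$.

Consider the map $N_i^-\varphi_i(\SL_2)B^+/B^+\to\mathbb P^1$ that sends $n\varphi_i(g)B^+$ to the line spanned by the first column of $g$. It is equivariant for $TU_i^+$. By (1.3.2), it sends $M(z')B^+$ to $[c:cz_1-1]$, so this point is fixed by $h$. The only fixed points of $h$ in $\mathbb P^1$ are $[1:0]$ and $[1:z_1]$, and $[c:cz_1-1]\neq[1:z_1]$. Hence $cz_1=1$, and (1.3.2) becomes
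$$
M(z')=nb,\qquad n\in N_i^-,\ b\in B^+.
$$
This proves (a).

By hypothesis, $z'$ is now fixed by a noncentral $t'\in T$, and $\alpha_i(t')\neq1$ by (2.1.1). The element
$$
t'ht'^{-1}h^{-1}=x_i\bigl((\alpha_i(t')-1)(1-\alpha_i(t))/z_1\bigr)
$$
is nontrivial and fixes $z'$. A nontrivial closed subgroup of $U_i^+\cong\CC$ is the whole group, so (b) holds.

By (b), $U_i^+$ fixes $nB^+$, that is, $\Ad(n^{-1})e_i\in\mathfrak b$. On the other hand, $\Ad(n^{-1})e_i-e_i$ lies in the Lie algebra of $N_i^-$. Therefore $\Ad(n^{-1})e_i=e_i$ and $\Ad(M(z')^{-1})e_i=\Ad(b^{-1})e_i$. This proves (c).
\end{proof}

We will also need a fact that goes back to Dynkin \cite{Dy52}.

\begin{stmt}{Lemma 2.2}
Let $S\subset\Phi$ generate the root lattice, and assume that $[e_\beta,e_{-\beta'}]=0$ for all distinct $\beta,\beta'\in S$. Then $\Phi\subset\NN S\cup(-\NN S)$.
\end{stmt}

\begin{proof}
Let $\mathfrak s_\pm$ be the Lie algebra generated by the $e_{\pm\beta}$, $\beta\in S$. The assumption implies that $\mathfrak s=\mathfrak s_-+\mathfrak t+\mathfrak s_+$ is a subalgebra. It suffices to show that $e_\gamma\in\mathfrak s$ for every root $\gamma=\sum_{\beta\in S}n_\beta\beta$. We use induction on $\sum|n_\beta|$. As $(\gamma,\gamma)>0$, there is a $\beta$ with $n_\beta(\gamma,\beta)>0$. Put $\delta=\operatorname{sign}(n_\beta)\beta$. Either $\gamma=\delta$, or $\gamma-\delta$ is a root and $e_\gamma$ is a multiple of $[e_\delta,e_{\gamma-\delta}]\in\mathfrak s$.
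\end{proof}

\section{Proof of Theorem 0.3}

\pt{3.1}
In view of Lemma 1.4, we must show that every free point lies in a chart. Suppose that $z\in X(\ii)$ is a counterexample, with $\ell$ as small as possible. Then $\ell\geq1$. Replacing $G$ by the subgroup generated by the $\varphi_j(\SL_2)$, $j\in J$, we may assume that $J=I$. We write $\Lambda=\Lambda_I$. Every $\rho^kz$, $k\ge0$, is also a counterexample. By minimality,

(a) no deletion of any $\rho^kz$ is free.

\noindent
We claim that

(b) every letter occurs in $\ii$ at least twice.

\noindent
Otherwise, after some rotations, $i=i_\ell$ occurs only once. Recall that $G^\circ$ is defined by the nonvanishing of the principal minors $\Delta_j$ attached to the fundamental weights. For $g=M(z_1,\dots,z_{\ell-1})$ we have $\Delta_i(g)=1$, and $\Delta_j(g)=\Delta_j(M(z))\neq0$ for $j\ne i$. So the deletion 0.2(a) is defined at $z$. It is free, because $\gamma_\ell\in\alpha_i+\Lambda_{I-\{i\}}$ while the other $\gamma_k$ lie in $\Lambda_{I-\{i\}}$. This contradicts (a).

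\pt{3.2}
Extend $\ii$ periodically. Define $z_k$ for all $k\geq1$ by $\rho^kz=(z_{k+1},\dots,z_{k+\ell})$, and put $M(k,m)=M(z_{k+1},\dots,z_m)$. Call an index $a\geq1$ \emph{active} if $z_a\neq0$.

By 3.1(a),(b), Proposition 2.1 applies to $\rho^{a-1}z$ for every active $a$. Indeed, $z^\flat$ in that proposition is a deletion of $\rho^{a-1}z$. The point $z'$, if it lies in $X(\ii')$, is a deletion of $\rho^az$.

Define $v_k\in W$ by $v_0=1$ and
$$
v_k=\begin{cases}v_{k-1}&\text{if $k$ is active,}\\ v_{k-1}s_{i_k}&\text{otherwise.}\end{cases}
$$
For active $a$ we set $\beta_a=v_a\alpha_{i_a}$. Let $\Lambda(k,m)$ be the lattice spanned by the $\beta_a$ with $a$ active and $k<a\le m$.

\begin{stmt}{Lemma 3.3}
We have $\Lambda(k,k+\ell)=\Lambda$ for all $k\geq0$. If $a$ is active, then so is $a+\ell$, and neither $\beta_a$ nor $\beta_{a+\ell}$ lies in $\Lambda(a,a+\ell-1)$.
\end{stmt}

\begin{proof}
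Let $a_1<a_2<\cdots$ be the active indices greater than $k$. The definition of the $v_j$ gives
$$
v_k\,s_{i_{k+1}}\cdots s_{i_{a_p-1}}\alpha_{i_{a_p}}=s_{\beta_{a_1}}\cdots s_{\beta_{a_{p-1}}}\beta_{a_p},
$$
and the right side is congruent to $\beta_{a_p}$ modulo the span of $\beta_{a_1},\dots,\beta_{a_{p-1}}$. So the weights of the nonzero coordinates of $(z_{k+1},\dots,z_m)$ span $v_k^{-1}\Lambda(k,m)$.

The first assertion thus says that $\rho^kz$ is free. If $a$ is active, then $(z_{a+1},\dots,z_{a+\ell-1})$ is not free, by 2.1(a) and 3.1(a). Hence $\Lambda(a,a+\ell-1)\neq\Lambda$. Comparing with $\Lambda(a-1,a+\ell-1)=\Lambda(a,a+\ell)=\Lambda$ completes the proof.
\end{proof}

\begin{stmt}{Lemma 3.4}
Let $k\le m\le k+\ell$, and let $a_1<\dots<a_p$ be the active indices $a$ with $k<a\le m$. Then $\dot v_kM(k,m)B^+=Y\dot v_mB^+$ for some element
$$
Y=\exp(c_1e_{-\beta_{a_1}})\cdots\exp(c_pe_{-\beta_{a_p}}),\qquad c_1,\dots,c_p\in\CC^*.
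$$
\end{stmt}

\begin{proof}
We use descending induction on $k$, the case $k=m$ being trivial. Elements of the form of $Y$ keep that form under conjugation by $T$. Let $i=i_{k+1}$. If $k+1$ is not active, then $\dot v_kM_i(0)\in T\dot v_{k+1}$, and we are done.

If $k+1$ is active, factor $M_i(z_{k+1})$ as in (1.1.1). The last factor fixes $M(k+1,m)B^+$ by 2.1(b), because $m\le k+\ell$. The other two factors, conjugated by $\dot v_k$, give $\exp(c_1e_{-\beta_{k+1}})$ and an element of $T$.
\end{proof}

\pt{3.5}
Let $a$ be active and $a\le m\le a+\ell-1$. Take $Y$ from Lemma 3.4 with $k=a$, and put $\xi=\Ad(Y^{-1})e_{\beta_a}$. Expanding the exponentials, we see that $\xi-e_{\beta_a}$ is a sum of vectors of weights
\begin{equation}
\beta_a-\sum_{a<b\le m}n_b\beta_b,\qquad n_b\in\NN\text{ not all zero},\tag{3.5.1}
\end{equation}
where $b$ runs over active indices. By 2.1(b), the root subgroup of $\beta_a$ fixes $Y\dot v_mB^+$. Hence $\xi\in\Ad(\dot v_m)\mathfrak b$. We deduce:

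(a) $\beta_a\in v_m\Phi^+$.

\noindent
Indeed, by descending induction on $a$ with $m$ fixed, all $\beta_b$ in (3.5.1) lie in $v_m\Phi^+$. So none of the weights (3.5.1) equals $\beta_a$, and $\beta_a$ occurs in $\xi$.

Next we show:

(b) if $m=a+\ell-1$, then $\xi$ lies in $\Ad(\dot v_m)\mathfrak u$ and has a nonzero component of weight $\beta_{a+\ell}$.

\noindent
Let $i=i_a=i_{a+\ell}$, and write $\dot v_aM(a,m)=Y\dot v_mg$ with $g\in B^+$. Up to a nonzero scalar, $\Ad(\dot v_m^{-1})\xi$ equals $\Ad(g)\Ad(M(a,m)^{-1})e_i$. The group $B^+$ acts diagonally on $\mathfrak u/[\mathfrak u,\mathfrak u]$. By 2.1(c), this vector therefore lies in $\mathfrak u$ and involves $e_i$. Finally, $v_m\alpha_i=\beta_{a+\ell}$, because $a+\ell$ is active.

\begin{stmt}{Lemma 3.6}
We have $\beta_{a+\ell}=\beta_a$ for all sufficiently large active $a$.
\end{stmt}

\begin{proof}
Let $S_k=\{\beta_a\mid a\text{ active},\ k<a\le k+\ell\}$. By 3.5(b) and (3.5.1), each $\beta_a$ lies in $\NN S_a$. It follows that $\NN S_0\subset\NN S_1\subset\cdots$. Since $\Phi$ is finite, this chain is eventually constant.

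Let $a$ be large and active, and put $m=a+\ell-1$. Then $\beta_{a+\ell}\in\NN S_{a-1}$. By 3.5(a), $S_{a-1}$ is contained in the positive system $v_m\Phi^+$, in which $\beta_{a+\ell}$ is simple. Hence $\beta_{a+\ell}=\beta_b$ for an active $b$ with $a\le b\le m$. Lemma 3.3 forces $b=a$.
\end{proof}

\pt{3.7. End of the proof of Theorem 0.3}
By Lemma 3.3, whether a large index is active depends only on its residue modulo $\ell$. By Lemma 3.6, the set $S=S_k$ is then independent of $k$ for $k$ large. Lemma 3.3 and 3.5(a) give the following.

(a) $S$ generates $\Lambda$. For $k$ large, the roots $\beta_a$ with $k<a\le k+\ell$ are distinct, and none of them lies in the lattice spanned by the others.

(b) $S\subset v_m\Phi^+$ for all large $m$.

Take a large active $a$, put $m=a+\ell-1$, and let $\xi$ be as in 3.5. The root $\beta_a=\beta_{a+\ell}$ is simple in $v_m\Phi^+$, so no weight (3.5.1) belongs to $v_m\Phi^+$. By 3.5(b), it follows that $\xi=e_{\beta_a}$.

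Let $b$ be active with $a<b\le m$. By (a) and (b), the only expression of $\beta_b$ as a sum of elements of $S$ is the trivial one. So the component of $\xi$ of weight $\beta_a-\beta_b$ is a nonzero multiple of $[e_{-\beta_b},e_{\beta_a}]$. This bracket therefore vanishes.

Thus $S$ satisfies the hypotheses of Lemma 2.2. Together with (b), that lemma gives $v_m\Phi^+=\Phi\cap\NN S$ for all large $m$. Hence $v_m$ is eventually equal to a fixed $v\in W$, which means that all large indices are active. Now (a) says that the roots $v\alpha_{i_1},\dots,v\alpha_{i_\ell}$ are distinct. This contradicts 3.1(b), and the theorem follows. \qed

\section{The case of double Bruhat cells and Grassmannians}

\pt{4.1}
Let $\tilde B=(b_{jk})$ be an extended exchange matrix, with rows indexed by all vertices and columns by the mutable ones. Its \emph{cluster variety} is the spectrum of the upper cluster algebra, with the frozen variables inverted. From now on, $x_j$ denotes a cluster variable, $x_k'$ is the mutation of $x_k$, and $\hat y_k=\prod_jx_j^{b_{jk}}$.

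The group of \emph{dilations}
$$
D=\Bigl\{(h_j),\ h_j\in\CC^*\ \Big|\ \prod_jh_j^{b_{jk}}=1\text{ for all mutable }k\Bigr\}
$$
acts on the cluster variety by $x_j\mapsto h_jx_j$. It acts freely on each cluster torus. Following \cite{CGSS24}, a point is called \emph{deep} if it lies in no cluster torus, and \emph{mysterious} if it is deep and has trivial stabilizer in $D$. Their conjecture asserts that locally acyclic cluster varieties have no mysterious points.

One says that $\tilde B$ has \emph{really full rank} if its rows span the lattice of all integer vectors. In that case $D$ is a torus, and its dimension is the number of frozen vertices. As observed in \cite{CGSS24},

(a) for matrices of really full rank, the existence of mysterious points depends only on the mutation class of the principal part.

\noindent
Indeed, suppose that we add a frozen variable $f$ whose row is $\sum_j a_j\cdot(\text{row }j)$. The substitution $x_j\mapsto x_jf^{a_j}$ shows that the variety, its cluster tori and $D$ are all multiplied by $\CC^*$. Two matrices of really full rank with the same principal part have a common enlargement by such rows.

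\pt{4.2}
We use the following results of \cite{SW21} and \cite{CGGLSS25}. The variety $X(\ii)$ is a cluster variety with initial cluster $\Delta_{i_k}(M(z_1,\dots,z_k))$, $1\le k\le\ell$. The frozen variables correspond to the last occurrences of the letters. The extended exchange matrix has really full rank; we denote its principal part by $B(\ii)$. The torus $T$ acts by dilations. Rotation carries cluster tori to cluster tori. (In \cite{SW21}, rotation is the product of a left and a right reflection.)

The domain of either deletion is all of $X(\ii)$ or is obtained by freezing one initial variable. The deletion matches the initial seed of the shorter word with the rest of the seed, up to frozen monomials and with the same $\hat y_k$. Consequently every chart is a cluster torus.

\begin{stmt}{Theorem 4.3}
Suppose that $\tilde B$ has really full rank, and that its principal part is mutation equivalent to $\pm B(\ii)$ for some $G$ and some word $\ii$. Then a point of the cluster variety lies in a cluster torus if and only if its stabilizer in $D$ is trivial.
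\end{stmt}

\begin{proof}
By 4.1(a), it is enough to consider $X(\ii)$. If $z$ has trivial stabilizer in $D$, then its stabilizer in $T$ acts trivially on $X(\ii)$, so $z$ is free. Now apply Theorem 0.3 and 4.2.
\end{proof}

Let $G^{u,v}=B^+\dot uB^+\cap B^-\dot vB^-$ be a double Bruhat cell, with the cluster structure of \cite{BFZ05}. The open cells of $G/U^-$ and of $G$ are $G^{1,w_0}$ and $G^{w_0,w_0}$. Let $J$ be the set of letters that occur in reduced words for $u$ or $v$.

\begin{stmt}{Corollary 4.4}
An element $g\in G^{u,v}$ lies in a cluster torus if and only if every $(t,t')\in T\times T$ with $tg=gt'$ satisfies $t=t'\in T_J$.
\end{stmt}

\begin{proof}
The matrix of \cite{BFZ05} has really full rank and $|I|+|J|$ frozen vertices. By \cite{SW21}, its principal part is mutation equivalent to some $\pm B(\ii)$. The group $T\times T$ acts by dilations. In the factorization coordinates one sees that the kernel of this action is $\{(t,t)\mid t\in T_J\}$. Comparing dimensions, we find that $T\times T\to D$ is surjective. So Theorem 4.3 applies.
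\end{proof}

For $G=\SL_n$ and $J=I$, the condition says that the bipartite graph of the nonzero entries of $g$ is connected.

\begin{stmt}{Corollary 4.5}
Let $2\le k\le n-2$, and let $p$ be a $k\times n$ matrix whose $n$ cyclically consecutive maximal minors are nonzero. The Grassmannian has a cluster {\rm\cite{Sc06}} none of whose variables vanishes at $p$ if and only if the matroid of $p$ is connected.
\end{stmt}

\begin{proof}
The rectangles seed has really full rank and $n$ frozen vertices. Its principal part is $\pm B(\ii)$ for the word $\ii=(1,\dots,k-1)^{n-k}$ in type $A_{k-1}$. The torus $(\CC^*)^n$ acts by dilations, with kernel the group of $k$-th roots of unity, so it maps onto $D$. If the matroid is disconnected, the stabilizer of $p$ has positive dimension. If it is connected, exchanges of bases force any element of the stabilizer to be scalar, hence to lie in the kernel.
\end{proof}

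\pt{4.6}
Let $\ii$ be a concatenation of $n-2$ reduced words for $w_0$. Then the $T$-orbits in $X(\ii)$ are the $G$-orbits of $n$-tuples of flags in which cyclically adjacent flags are opposite. By Theorem 0.3, such a configuration lies in a cluster chart exactly when its stabilizer is the centre of $G$.

\section{The case of an acyclic quiver}

\pt{5.1}
Let the principal part of $\tilde B$ be given by an acyclic quiver $Q$, the frozen rows being arbitrary. The upper cluster algebra is then generated by the $x_k$, the $x_k'$ and the frozen variables with their inverses, and the initial exchange relations are defining relations \cite{BFZ05}, \cite{Mu14}. For a point $p$ of the cluster variety, put
$$
Z(p)=\{k\mid x_k(p)=0\},\qquad K(p)=\{k\in Z(p)\mid x'_k(p)=0\}.
$$
No arrow joins two vertices of $Z(p)$. Otherwise some $k\in Z(p)$ would receive an arrow from $Z(p)$ and send none to it, and its exchange relation would fail at $p$.

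Borrowing a term from coding theory, we call a nonempty set $K$ of mutable vertices a \emph{stopping set} if
$$
\sum_{k\in K}|b_{jk}|\neq1\qquad\text{for every mutable }j.
$$

\begin{stmt}{Theorem 5.2}
The point $p$ is deep if and only if $K(p)$ contains a stopping set.
\end{stmt}

We will see that a deep point acquires a stabilizer on a covering of $Q$. The construction imitates that of pseudo-codewords from graph covers \cite{KLVW07}. It relies on the following fact about folding.

\begin{stmt}{Lemma 5.3}
Let $\pi:\tilde Q\to Q$ be a covering of finite acyclic quivers, with a group of deck transformations that is simply transitive on the fibres. Give both quivers principal coefficients. Then $x_v\mapsto x_{\pi(v)}$ defines a homomorphism of cluster algebras, and every cluster of $Q$ is the image of a cluster of $\tilde Q$.
\end{stmt}

The cluster of $\tilde Q$ is obtained by mutating at whole fibres. That this is always possible for acyclic quivers is proved in \cite{De11}; see also \cite{Du08} and \cite{HL18}. Sign-coherence of $c$-vectors ensures that it is compatible with principal coefficients.

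\pt{5.4. Proof of Theorem 5.2}
Suppose first that $K(p)$ contains no stopping set. We remove the vertices of $Z=Z(p)$ one at a time, by mutations at vertices not adjacent to the other members of $Z$. Such mutations change neither the columns of $\tilde B$ nor the variables $x_k,x_k'$ of those other members.

Mutating at the vertices of $Z(p)-K(p)$, we reduce to the case $Z=K(p)$. If $Z$ is nonempty, it is not a stopping set. So some mutable $j$ is joined to $Z$ by a single arrow, say to $k\in Z$.

We work in the local ring at $p$. There $x_j$ and $\hat y_k$ are units, and $x_kx_k'$ is a unit times $1+\hat y_k$. One of the two monomials in the exchange relation for $j$ is a unit, and the other is a unit times $x_k$. Hence $x_j'$ is a unit. Mutation at $j$ replaces $\hat y_k$ by $\hat y_k(1+\varepsilon)^{\pm1}$, where $\varepsilon=\hat y_j^{\pm1}$ is a unit times $x_k$. If $x_k''$ denotes the mutation of $x_k$ in the new seed, it follows that
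$$
x_kx_k''=(\text{unit})\cdot(1+\hat y_k)+(\text{unit})\cdot x_k.
$$
Thus $x_k''=(\text{unit})\cdot x_k'+(\text{unit})$ does not vanish at $p$. Mutating at $j$ and then at $k$ therefore removes $k$ from $Z$. The remaining set still contains no stopping set. Continuing, we reach a seed with $Z=\varnothing$.

Conversely, let $K\subset K(p)$ be a stopping set. By the separation formula \cite{FZ07}, we may assume that the coefficients are principal. Let $\Gamma$ be the symmetric group on $N$ letters, with $N$ large. We define a covering $\tilde Q$ whose vertices are the pairs $(j,g)$, where $j$ is a vertex of $Q$ and $g\in\Gamma$.

Suppose that $j$ is joined to $K$ by $d\ge2$ arrows, and number them $1,\dots,d$. For each $s$, choose $\sigma\in\Gamma$ with $\sigma\{1,2\}=\{s,s+1\}$, reading $d+1$ as $1$. If the $s$-th arrow joins $k\in K$ to $j$, its lifts join $(k,g)$ to $(j,\sigma g)$. The lifts of all other arrows preserve $g$. The group $\Gamma$ acts on $\tilde Q$ from the right, so Lemma 5.3 applies. Let $\tilde p$ be the image of $p$ in the cluster variety of $\tilde Q$.

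Mark the vertices $(k,g)$ with $k\in K$ and $g(1)\in\{1,2\}$. By construction, every mutable vertex of $\tilde Q$ is joined to the marked vertices by either $0$ or $2$ arrows. So there is a dilation $h\neq1$ that equals $-1$ at the marked vertices and $1$ elsewhere.

The generators whose sign is changed by $h$ are of two kinds. The first are $x_v$ and $x_v'$ for marked $v$; they vanish at $\tilde p$. The second are the $x_v'$ for which both exchange monomials contain a marked variable. These also vanish at $\tilde p$, since $v$ is then adjacent to a marked vertex and so $x_v(\tilde p)\neq0$. Thus $h$ fixes $\tilde p$, and $\tilde p$ is deep. By Lemma 5.3, every cluster of $Q$ contains a variable that vanishes at $p$. \qed

\section{The case of a braid variety}

\pt{6.1}
Let $G=\SL_n$, and let $\mathbf j=(j_1,\dots,j_N)$ be a word that contains a reduced word for $w_0$ as a subword. Its \emph{braid variety} is $\{z\in\CC^N\mid M(z)B^+=\dot w_0B^+\}$. It is a locally acyclic cluster variety \cite{CGGLSS25}, \cite{GLSS22}. The varieties $X(\ii)$ arise from the words that begin with a reduced word for $w_0$.

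We recall the exchange matrix of \cite{GLSS22}, \cite{GLS23}, with words read in the opposite direction. Let the letter $j$ act on a permutation by putting its entries in positions $j,j+1$ into decreasing order. Applying $j_1,\dots,j_c$ to the identity gives a permutation $u_c$. The vertices are the indices $c$ with $u_c=u_{c-1}$.

For a vertex $d$, put $u^d_c=u_c$ for $c<d$ and $u^d_d=u_ds_{j_d}$. For $c>d$, obtain $u^d_c$ from $u^d_{c-1}$ by applying $j_c$. The vertex $d$ is mutable if $u^d_N=w_0$. Let $\theta_d(c)$ be the sum of the $\alpha_k$ for which the first $k$ entries of $u^d_c$ and of $u_c$ form different sets. Then, up to an overall sign,
\begin{equation}
b_{de}=\frac14\sum_c\Bigl[(\alpha_{j_c},\theta_d(c-1))(\alpha_{j_c},\theta_e(c))-(\alpha_{j_c},\theta_e(c-1))(\alpha_{j_c},\theta_d(c))\Bigr].\tag{6.1.1}
\end{equation}
Here $c$ runs over the vertices, and $(\alpha_k,\alpha_k)=2$.

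\begin{stmt}{Theorem 6.2}
Let $G=\SL_6$, and let $\mathbf j$ consist of a reduced word for $w_0s_2s_4$ followed by
$$
(1,3,5,\ 2,4,\ 1,3,5,\ 2,2,4,4,\ 3).
$$
The braid variety of $\mathbf j$, which has dimension $11$, contains a mysterious point.
\end{stmt}

\begin{proof}
Number the displayed letters $1,\dots,13$, and shift the index $c$ accordingly. Then $u_0=\dots=u_3=645231$, $u_4=654231$, and $u_c=w_0$ for $c\geq5$. So the vertices are all the indices except $4$ and $5$.

Following the permutations $u_c^d$, one finds that $6,8,10,12,13$ are frozen. For the other vertices, the nonzero values of $\theta_d(c)$ are as follows, with the range of $c$ in brackets:
$$
\begin{array}{ll}
\theta_1:&\alpha_1\ [1\text{--}3],\quad\alpha_1+\alpha_2\ [4,5],\quad\alpha_2\ [6\text{--}8];\\[2pt]
\theta_2:&\alpha_3\ [2,3],\quad\alpha_2+\alpha_3\ [4],\quad\alpha_2+\alpha_3+\alpha_4\ [5,6],\quad\alpha_2+\alpha_4\ [7,8],\quad\alpha_4\ [9,10];\\[2pt]
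\theta_3:&\alpha_5\ [3,4],\quad\alpha_4+\alpha_5\ [5\text{--}7],\quad\alpha_4\ [8\text{--}10];\\[2pt]
\theta_7:&\alpha_3\ [7\text{--}12];\qquad\theta_9:\ \alpha_2\ [9];\qquad\theta_{11}:\ \alpha_4\ [11].
\end{array}
$$
A term of (6.1.1) can be nonzero only if $\theta_d$ or $\theta_e$ changes at $c$. For example, $4b_{12}=-2+2$, from $c=6$ and $c=7$, and $4b_{17}=-2-2$, from $c=7$ and $c=9$. In the same way one finds that there are no arrows within $K=\{1,2,3\}$ or within $L=\{7,9,11\}$, and that
\begin{equation}
(b_{kl})_{k\in K,\,l\in L}=\begin{pmatrix}-1&1&0\\-1&1&1\\-1&0&1\end{pmatrix}.\tag{6.2.1}
\end{equation}
Each vertex of $L$ is a source or a sink, so the quiver is acyclic. Each column of (6.2.1) has at least two nonzero entries, so $K$ is a stopping set. The determinant of (6.2.1) is $\pm1$.

Set the frozen variables equal to $1$. Since (6.2.1) is invertible, we can give nonzero values to the $x_l$, $l\in L$, so that $\hat y_k=-1$ for all $k\in K$. Put $x_k=x_k'=0$ for $k\in K$, and determine the $x_l'$ from the exchange relations. By 5.1, this defines a point $p$. It is deep by Theorem 5.2.

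A dilation $h$ that fixes $p$ has $h_j=1$ for $j\notin K$, and it satisfies $\prod_{k\in K}h_k^{b_{kl}}=1$ for $l\in L$. As (6.2.1) is invertible over $\ZZ$, we conclude that $h=1$.
\end{proof}

\pt{6.3}
The word in Theorem 6.2 begins with all but two letters of a reduced word for $w_0$. With the full reduced word, Theorem 4.3 would apply. The same example shows that Theorem 4.3 does not extend to Kac--Moody groups, since every acyclic quiver is the quiver of the square of a Coxeter word in a symmetric Kac--Moody type.

\end{document}
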